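\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Certifying condensate fragmentation in arbitrary many-body states\\ by density-density correlations after time of flight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons in an arbitrary pure or mixed state, with no restriction on the number, shape or parity of the occupied orbitals. We prove that density-density correlations at a single time of flight bound from below the fraction of atoms outside the leading natural orbital. For mirror-symmetric anticorrelations the bound is optimal up to shot noise. In one dimension the test is also complete: a gas of bounded size and bounded kinetic energy per particle is fragmented if and only if macroscopic anticorrelations appear, and any window of flight times will reveal them. A second bound, based on the center of mass, holds for arbitrary interactions during the expansion.
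\end{abstract}

\maketitle

{\em Introduction.}
A Bose gas is a simple condensate when its single-particle density matrix (SPDM) has one eigenvalue of order $N$ \cite{Penrose}, and a fragmented condensate when it has several \cite{Mueller}. In a single trap the fragments overlap in space \cite{Bader}, and their populations cannot be read off a density profile. The question is then what a measurement can prove about these populations when nothing is known about the state beforehand.

Kang and Fischer \cite{KF} proposed to use density-density correlations \cite{Altman} after time of flight (TOF). They found that correlations between opposite points of the expanding cloud are suppressed in a family of fragmented states. Their calculation assumes two real orbitals of opposite parity, a narrow Fock space distribution with negative pair coherence, large $N$, and noninteracting propagation. It leads from an assumed state to a signal. An experiment needs the inference from the signal to the state, and it needs to know which fragmented states can escape detection.

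The closest later work is that of Kr\"onke and Schmelcher \cite{KS}. They reconstruct orbital densities from two-body correlations, again for two orbitals of definite parity, and need an additional first-order coherence measurement to obtain the depletion. Simulations have related fluctuations of single-shot images to fragmentation in particular models \cite{Sakmann,Lode,Katsimiga}, and many-particle variances are known to be sensitive to depletion \cite{Klaiman}. The SPDM can also be reconstructed by tomography \cite{Raymer,Duan}, or probed with random mode transformations \cite{Brunner}, at the price of many measurement settings.

Here we turn the signature of Ref.~\cite{KF} into an inequality that holds for every state and uses one measurement setting. We show that the inequality is optimal, and that in one dimension no fragmented state escapes it. We then give a bound that allows for interactions during the expansion.

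We use the following notation, with $\hbar=m=1$. The state has $N\ge2$ atoms. Its SPDM $\gamma$ is normalized to unit trace and has eigenvalues $\lambda_0\ge\lambda_1\ge\dots$. The {\em depletion} is $D=1-\lambda_0$. For two modes, the degree of fragmentation of Ref.~\cite{KF} is $\mathcal F=2D$. A sequence of states is {\em fragmented} if $\lambda_1$ stays bounded away from zero as $N\to\infty$. The standard deviations of position and momentum in $\gamma$ are $\Delta z$ and $\Delta p$, and $A=\Delta z\,\Delta p\ge\frac12$ is the phase space area of the cloud. The density $\rho$ and the normally ordered correlation function $\rho_2$ integrate to $N$ and $N(N-1)$, respectively.

{\em Density-density correlations.}
Let the atoms expand without interactions, in any dimension and in any external potential. This leaves the $\lambda_j$ unchanged. Divide the image into disjoint regions, called pixels, with atom numbers $\hat n_i$ and means $n_i$. For $i\ne j$ define the covariance with a shot noise allowance,
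\begin{equation}
C_{ij}=\ev{\hat n_i\hat n_j}-n_in_j+\min(n_i,n_j).
\end{equation}
Choose any collection of disjoint pairs $(ij)$ of pixels. Our main result is that, for every state and every $N$,
\begin{equation}\label{main}
D\ge W\equiv\frac1{2N}\sum_{(ij)}\Big[n_i+n_j-\sqrt{(n_i+n_j)^2+4C_{ij}}\Big].
\end{equation}
Every pair that is anticorrelated beyond shot noise, $C_{ij}<0$, thus certifies a definite number of atoms outside the leading orbital, and these numbers add.

To prove Eq.~\eqref{main}, let $\varphi$ be the leading natural orbital at the time of imaging. Write $\varphi=\sum_c\varphi_c$, where $\varphi_c$ is its restriction to one pair of pixels or to the unpaired remainder. Put $\mu_c=\ev{\varphi_c|\gamma|\varphi_c}/\|\varphi_c\|^2$, omitting vanishing pieces. Since $\sum_c\|\varphi_c\|^2=1$,
\begin{equation}\label{blocks}
\sqrt{\lambda_0}=\|\gamma^{1/2}\varphi\|\le\sum_c\sqrt{\mu_c}\,\|\varphi_c\|\le\Big(\sum_c\mu_c\Big)^{1/2}.
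\end{equation}
For the remainder, $N\mu_c$ is at most its mean atom number.

For a pair, $\varphi_c$ is a combination of two normalized modes, one in each pixel, with annihilation operators $\hat b_i$ and $\hat b_j$. Hence $N\mu_c$ is at most the larger eigenvalue of the $2\times2$ matrix $\ev{\hat b^\dagger_k\hat b_l}$, $k,l\in\{i,j\}$. The operators $\hat b_k^\dagger\hat b_k$ and $\hat n_k$ all commute, and $0\le\hat b_k^\dagger\hat b_k\le\hat n_k$. The diagonal entries are therefore at most $n_i$ and $n_j$. The Cauchy-Schwarz inequality, in the form familiar from Ref.~\cite{HZ}, gives
\begin{equation}
|\ev{\hat b_i^\dagger\hat b_j}|^2\le\ev{\hat b_j^\dagger\hat b_j(\hat b_i^\dagger\hat b_i+1)}\le\ev{\hat n_i\hat n_j}+n_j .
\end{equation}
Exchanging $i$ and $j$ and taking the better bound, we have $|\ev{\hat b_i^\dagger\hat b_j}|^2\le n_in_j+C_{ij}$. The larger eigenvalue is nondecreasing in the diagonal entries and in the modulus of the off-diagonal entry, so that
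\begin{equation}
2N\mu_c\le n_i+n_j+\sqrt{(n_i+n_j)^2+4C_{ij}} .
\end{equation}
Inserting this into Eq.~\eqref{blocks} proves Eq.~\eqref{main}. The result also holds with blurred images and undetected atoms \cite{supp}.

Now pair each pixel with its mirror image. Letting first $N\to\infty$ and then the pixel size tend to zero, for continuous limiting profiles, we obtain
\begin{equation}\label{mirror}
2D\ge1-\frac1N\int dz\sqrt{\rho_2(z,-z)+\tfrac14[\rho(z)-\rho(-z)]^2}.
\end{equation}
The opposite-point correlation of Ref.~\cite{KF} is therefore a quantitative witness for all states, whether or not they have a parity symmetry.

The bound cannot be improved. Take $K$ mirror pairs covering the line, with any data satisfying $n_i=n_{-i}$ and $0\le\ev{\hat n_i\hat n_{-i}}\le(1-1/N)n_i^2$. There is an $N$-boson state with exactly these data whose depletion obeys \cite{supp}
\begin{equation}\label{opt}
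W\le D\le W+\sqrt{K/(2N)} .
\end{equation}

Depleted atoms could in principle be spread over many weakly occupied orbitals. The widths of the cloud in situ and in the far field exclude this. Whenever $W>0$, we have \cite{supp}
\begin{equation}\label{second}
\lambda_1\ge\frac{D^2}{2A-1-D}\ge\frac{W^2}{2A-1-W}.
\end{equation}
Measured quantities alone thus certify a second macroscopic eigenvalue.

As an example, consider the states of Ref.~\cite{KF} at large $N$, with normalized far-field orbitals $\tilde\psi_0$ and $\tilde\psi_1$. Their density is even, and $\rho_2(z,-z)=N^2(\lambda_0|\tilde\psi_0|^2-\lambda_1|\tilde\psi_1|^2)^2$. Equation~\eqref{mirror} gives
\begin{equation}\label{twomode}
W=\int dz\,\min\big(\lambda_0|\tilde\psi_0|^2,\lambda_1|\tilde\psi_1|^2\big).
\end{equation}
For the two lowest oscillator orbitals, with $z_c^2=\lambda_0/(2\lambda_1)$, this is
\begin{equation}
W=\lambda_1-\frac{2\lambda_1z_c}{\sqrt\pi}e^{-z_c^2}+(\lambda_0-\lambda_1)\operatorname{erfc}z_c .
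\end{equation}
The deficit $D-W$ is exponentially small in $1/\mathcal F$. For $\mathcal F=0.25$ and $0.5$, the certified values are $2W\simeq0.246$ and $0.429$. In the first case Eq.~\eqref{second}, with $A=\frac12+\lambda_1$, certifies $\lambda_1>0.119$, against the true value $0.125$. No analysis of the far-field images can do better than Eq.~\eqref{twomode} without assumptions on the state, even if it uses correlations of all orders \cite{supp}.

{\em Completeness of the correlation test.}
We now restrict the motion to one dimension and ask whether a fragmented state can remain undetected. After free flight for a time $t$, the image measures $z+tp$. Define
\begin{multline}
S(k,t)=\iint dz\,dz'\,e^{ik(z-z')}\\
\times\left[\frac{\rho_2(z,z',t)}{N(N-1)}-\frac{\rho(z,t)\rho(z',t)}{N^2}\right].
\end{multline}
Every $N$-boson state satisfies the sum rule \cite{supp}
\begin{equation}\label{sumrule}
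1-\sum_j\lambda_j^2=\lim_{s\to0^+}\int_{\mathbb R^2}\frac{dt\,dk}{2\pi}\,|k|\,e^{-sk^2(1+t^2)/2}S(k,t).
\end{equation}
For two modes the left-hand side is $\mathcal F(1-\mathcal F/2)$. Negative times repeat the positive ones if the state is invariant under time reversal. Otherwise they are reached with a focusing pulse \cite{lens}.

Equation~\eqref{sumrule} combines the tomographic expression for the purity with Bose symmetry. It shows that depletion must produce correlations at some time. To quantify this, let $W_I$ be the supremum of $W$ over all pixel pairings and all times $t\in I$. Then \cite{supp}
\begin{equation}\label{twosided}
\frac{D^2}{64A}-\frac1N\le W_{\mathbb R}\le D .
\end{equation}
For the lower bound it suffices to use one pair of regions, a periodic comb and its complement. The dependence on $A$ is the best possible, since there are states with $D=1-1/(2A)$ and $W_{\mathbb R}\le1/(4A+2)$ for arbitrarily large $A$.

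If no explicit rate is required, neither the focusing pulse nor a long range of times is needed. Let $I$ be any nonempty open interval of flight times, and consider states with $N\to\infty$ and bounded $\Delta z$ and $\Delta p$. We prove in \cite{supp} that
\begin{equation}\label{iff}
\liminf_{N\to\infty}\lambda_1>0\quad\Longleftrightarrow\quad\liminf_{N\to\infty}W_I>0 .
\end{equation}
Macroscopic anticorrelations after TOF are thus necessary and sufficient for fragmentation, for any number of fragments and any pair coherence.

{\em Expansion with interactions.}
If the atoms interact during the flight, Eq.~\eqref{main} bounds the depletion at the time of imaging, which may differ from that in the trap. This matters for a purely axial release in the Thomas-Fermi regime.

The center of mass $\hat Z$ of the image avoids this difficulty. For any interaction potential invariant under translations along $z$, it evolves exactly as $\hat Z(t)=N^{-1}\sum_l(z_l+tp_l)$. Let $\sigma_t\le\Delta z+t\Delta p$ be the standard deviation of $z+tp$ in the trapped SPDM, and put
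\begin{equation}
R=\frac{\ev{|\hat Z(t)-\ev{\hat Z(t)}|}}{\sigma_t}-\frac1{\sqrt N}.
\end{equation}
Whenever $R>0$, the depletion {\em before release} obeys \cite{supp}
\begin{equation}\label{com}
D\ge\tfrac12\big(1-\sqrt{1-R^2}\big),
\end{equation}
for any interaction strength. This bound is sharp as $N\to\infty$. It needs an independent upper estimate of $\Delta p$, for instance from Bragg spectroscopy.

For the oscillator example above, the momentum per atom takes the values $\pm\sqrt{2\lambda_0\lambda_1}$ at large $N$, and $(\Delta p)^2=\frac12+\lambda_1$. At late times $R^2=4\lambda_0\lambda_1/(1+2\lambda_1)$. A state with $\mathcal F=0.25$ is then certified to have $2D>0.19$, however strongly the atoms interact in flight.

{\em Conclusion and Outlook.}
Density-density correlations after TOF certify fragmentation without any model of the many-body state. One flight time gives the optimal bound \eqref{main}, and in one dimension any window of times gives the criterion \eqref{iff}. The bounds refer to the ensemble of experimental runs, so that jitter of the trap counts as fragmentation of that ensemble. Jitter of the camera must be excluded separately.

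We have not optimized the constant or the power of $D$ in Eq.~\eqref{twosided}, and Eq.~\eqref{iff} comes without a rate. Completeness also fails for isotropic expansion in two dimensions. An equal mixture of condensates in the orbitals $f(r)e^{\pm i\phi}$ has $D=\frac12$, yet gives the same images as either condensate at all times. It remains to find the smallest set of anisotropic expansions that restores completeness.

\begin{widetext}
\section{Supplemental material}

\subsection{Imperfect detection and optimality}

Suppose each atom is detected independently, with outcomes described by positive operators $E_i$, $\sum_iE_i=1$. One outcome may stand for loss. The map $\psi\mapsto\bigoplus_i\sqrt{E_i}\,\psi$ is an isometry. Applied to every atom, it gives a bosonic state with the same nonzero $\lambda_j$, in which the recorded counts are atom numbers in orthogonal subspaces. The proof of Eq.~\eqref{main} uses nothing else about the pixels, so it applies unchanged.

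To prove Eq.~\eqref{opt}, write the data as $n_{\pm i}=Nr_i$ and $\ev{\hat n_i\hat n_{-i}}=N(N-1)g_i$, for $i=1,\dots,K$. Then $\sum_ir_i=\frac12$ and $0\le g_i\le r_i^2$. Choose a normalized mode $f_{\pm i}$ in each pixel, and set
\begin{equation}
e=\sum_i\sqrt{r_i+\sqrt{g_i}}\;\frac{f_i+f_{-i}}{\sqrt2},\qquad
o=\sum_i\sqrt{r_i-\sqrt{g_i}}\;\frac{f_i-f_{-i}}{\sqrt2}.
\end{equation}
The orbitals $u_\pm=e\pm o$ are normalized. Their weights are $r_i\pm\sqrt{r_i^2-g_i}$ in pixel $i$ and $r_i\mp\sqrt{r_i^2-g_i}$ in pixel $-i$, with product $g_i$. The equal mixture of the two condensates $u_\pm^{\otimes N}$ therefore reproduces the data. Its SPDM is $|e\rangle\langle e|+|o\rangle\langle o|$ with $e\perp o$, so $D=\frac12-\sum_i\sqrt{g_i}$. Finally,
\begin{equation}
W=\frac12-\frac1N\sum_i\sqrt{N(N-1)g_i+Nr_i}\ \ge\ D-\sum_i\sqrt{\frac{r_i}N}\ \ge\ D-\sqrt{\frac K{2N}} .
\end{equation}

At large $N$, the correlation functions of the states of Ref.~\cite{KF} are those of an equal mixture of condensates in $\sqrt{\lambda_0}\psi_0\pm i\sqrt{\lambda_1}\psi_1$. In the far field these orbitals become $u_\pm=\sqrt{\lambda_0}\chi_0\pm\sqrt{\lambda_1}\chi_1$, up to a common phase factor. Here $\chi_0$ is real and even, $\chi_1$ is real and odd, and $\chi_j^2=|\tilde\psi_j|^2$. Replacing $u_\pm$ by $|u_\pm|$ changes no density correlation of any order at that time. The resulting mixture has depletion
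\begin{equation}
\frac12\Big(1-\int dz\,|u_+u_-|\Big)=\int dz\,\min(\lambda_0\chi_0^2,\lambda_1\chi_1^2),
\end{equation}
which equals Eq.~\eqref{twomode}. No larger value can therefore be certified from these images.

\subsection{The second natural occupation}

We use the oscillator argument known from uncertainty relations for partially coherent light \cite{Bastiaans}. Center the cloud in phase space, and choose the unit of length such that $(\Delta z)^2=(\Delta p)^2=A$. The operator $h=(z^2+p^2-1)/2$ has simple eigenvalues $0,1,2,\dots$, and $\tr\gamma h=A-\frac12$. Its $l$ lowest orbitals hold at most the weight $\lambda_0+\dots+\lambda_{l-1}$. For $D>0$ we obtain
\begin{equation}
A-\frac12\ \ge\ \sum_{l\ge1}\sum_{j\ge l}\lambda_j\ \ge\ \sum_{l\ge0}\max(D-l\lambda_1,0)\ \ge\ \frac D2+\frac{D^2}{2\lambda_1}.
\end{equation}
The last step holds because the trapezoidal rule overestimates the integral of a convex function. Rearranging gives Eq.~\eqref{second}.

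\subsection{Sum rule and lower bound on the signal}

Let $\gamma_2$ be the two-particle density matrix with unit trace. Put $\mathbf r=(z,p)$ and $\xi=(k,kt)$. Then $d^2\xi=|k|\,dk\,dt$ and
\begin{equation}
S(k,t)=\tr\big[(\gamma_2-\gamma\otimes\gamma)\,e^{i\xi\cdot(\mathbf r_1-\mathbf r_2)}\big].
\end{equation}
The integral in Eq.~\eqref{sumrule} is thus $J_s=\tr[(\gamma_2-\gamma\otimes\gamma)T_s]$, where
\begin{equation}
T_s=\int\frac{d^2\xi}{2\pi}\,e^{-s\xi^2/2}\,e^{i\xi\cdot(\mathbf r_1-\mathbf r_2)} .
\end{equation}
Let $\hat l$ be the oscillator number operator of the canonical pair $(\mathbf r_1-\mathbf r_2)/\sqrt2$. By rotation invariance in $\xi$, the operator $T_s$ is a function of $\hat l$. The diagonal matrix elements of $e^{i\xi\cdot(\mathbf r_1-\mathbf r_2)}$ are $e^{-\xi^2/2}L_l(\xi^2)$, with $L_l$ a Laguerre polynomial. Using $\int_0^\infty e^{-bx}L_l(x)\,dx=(b-1)^l/b^{l+1}$, we recover the standard formula \cite{Cahill}
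\begin{equation}
T_s=\frac{(-1)^{\hat l}}{1+s}\left(\frac{1-s}{1+s}\right)^{\hat l}.
\end{equation}
As $s\to0$, $T_s$ stays bounded and converges strongly to the exchange operator $(-1)^{\hat l}$. The latter has expectation value $1$ in $\gamma_2$ and $\tr\gamma^2$ in $\gamma\otimes\gamma$. This proves Eq.~\eqref{sumrule}.

For Eq.~\eqref{twosided}, use the units of the preceding subsection, and put $\Lambda=1-\tr\gamma^2\ge D$ and $\nu=1-1/N$. We may assume $\Lambda>0$. The quantity $\tr[(\gamma\otimes\gamma)T_s]$ is a Gaussian-weighted integral of $|\tr\gamma e^{i\xi\cdot\mathbf r}|^2$. It increases as $s$ decreases, and is therefore at most $\tr\gamma^2$. Only even $l$ occur in $\gamma_2$. For these, and for $0<s<1$, the eigenvalue of $T_s$ is at least $1-(2l+1)s$.

Since $\Var\sum_lz_l\ge0$, the covariance of $z_1$ and $z_2$ is at least $-A/(N-1)$, and likewise for the momenta. Hence
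\begin{equation}
\tr\gamma_2(2\hat l+1)=\tfrac12\ev{(z_1-z_2)^2+(p_1-p_2)^2}\le\frac{2A}\nu,\qquad J_s\ge\Lambda-\frac{2As}\nu .
\end{equation}
The Gaussian weight has total mass $1/s$, so that $J_s\le s^{-1}\sup S$. Choosing $s=\nu\Lambda/(4A)\le\frac12$ gives
\begin{equation}\label{supS}
\sup_{k,t}S(k,t)\ge\frac{\nu\Lambda^2}{8A}.
\end{equation}

For a real function $a$ of position at time $t$, write $c(a)=\tr[(\gamma_2-\gamma\otimes\gamma)\,a\otimes a]$. Exchange symmetry gives $S=c(\cos kz)+c(\sin kz)$. One of these two functions therefore has $c(a)\ge S/2$, and for it
\begin{equation}
\Var\sum_la(z_l)=N\Var_\gamma a+N(N-1)c(a)\ge N^2\nu S/2 .
\end{equation}
Let $X_\tau=\{z:a(z)>\tau\}$. The function $a$ is the average of $2\cdot1_{X_\tau}-1$ over $\tau\in[-1,1]$. By convexity of the variance, some comb $X=X_\tau$ has $\Var\hat n_X\ge N^2\nu S/8$.

For any region $X$ paired with its complement, $C\le-\Var\hat n_X+N/2$. Using $\sqrt{1-x}\le1-x/2$ in Eq.~\eqref{main}, we find
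\begin{equation}\label{split}
W\ge\frac{\Var\hat n_X}{N^2}-\frac1{2N}.
\end{equation}
Together with Eq.~\eqref{supS}, this gives $W_{\mathbb R}\ge\nu^2\Lambda^2/(64A)-1/(2N)$. Since $\nu^2\ge1-2/N$ and $\Lambda^2/(64A)\le1/32$, Eq.~\eqref{twosided} follows.

To see that the factor $1/A$ is needed, take the maximally mixed state of $N$ bosons in the $M$ lowest oscillator orbitals, with projector $Q$. It has $A=M/2$ and $D=1-1/M$. Its $\gamma_2$ is $(Q\otimes Q)[1+(-1)^{\hat l}]/[M(M+1)]$. For pixel projectors $P_i$ and $P_j$ at any time, the exchange term $\tr(QP_iQP_j)$ is nonnegative, so $\ev{\hat n_i\hat n_j}\ge\nu n_in_jM/(M+1)$. Since $\min(n_i,n_j)\ge n_in_j/N$,
\begin{equation}
C_{ij}\ge-\frac{n_in_j}{M+1}\ge-\frac{(n_i+n_j)^2}{4(M+1)},\qquad
W\le\frac12\left(1-\sqrt{\frac M{M+1}}\right)\le\frac1{4A+2}.
\end{equation}

\subsection{An arbitrary window of flight times}

The implication from right to left in Eq.~\eqref{iff} follows from Eq.~\eqref{second}. For the converse, suppose that $\lambda_1$ stays bounded away from zero while $W_I\to0$ along a subsequence. Centering the states in phase space only shifts the pixels, so we may assume that $\tr\gamma(z^2+p^2)$ is bounded. A further subsequence of the SPDMs then converges in trace norm.

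We use the strong quantum de Finetti theorem \cite{LNR}. It states that, given such convergence, there are a subsequence and a probability measure $\mu$ on normalized orbitals such that each normalized $k$-particle density matrix tends in trace norm to $\int(|u\rangle\langle u|)^{\otimes k}d\mu(u)$. By lower semicontinuity of the kinetic energy, $\mu$-almost every $u$ lies in $H^1(\mathbb R)$. Its free evolution $u_t(z)$ is then continuous in $(t,z)$.

By Eq.~\eqref{split}, for each $t\in I$ and each interval $X$,
\begin{equation}
\Var_\mu\int_Xdz\,|u_t|^2=\lim_{N\to\infty}\frac{\Var\hat n_X}{N^2}=0 .
\end{equation}
Taking rational times and endpoints, and using continuity, we find that $|u_t|=|v_t|$ on $I\times\mathbb R$ for $\mu\times\mu$-almost every pair $(u,v)$.

Such a pair differs by a constant phase. We give the short argument, which belongs to Schr\"odinger phase retrieval \cite{Gale,Jaming}. By the continuity equation, the difference of the two currents is independent of $z$. It is also integrable, so it vanishes. Choose an open rectangle $I'\times(z_a,z_b)$ on which the common density $\varrho$ is positive. There both $\partial_zu/u$ and $\partial_zv/v$ equal $(\frac12\partial_z\varrho+ij)/\varrho$, where $j$ is the common current. Hence $u_t=\alpha(t)v_t$ on the rectangle.

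Locally in time, $\alpha=\ev{f|u_t}/\ev{f|v_t}$ for a smooth $f$ supported in $(z_a,z_b)$. Differentiating and using the Schr\"odinger equation gives $\dot\alpha=0$. Thus $u_t-\alpha v_t$ is a free solution that vanishes on the rectangle.

By Holmgren's theorem \cite{Hormander}, a distributional solution of a constant-coefficient equation on an open convex set vanishes if it vanishes on an open convex subset met by every characteristic hyperplane that meets the larger set. The characteristics here are the lines of constant $t$. Therefore $u_t=\alpha v_t$ on $I'\times\mathbb R$, and $u=\alpha v$.

The measure $\mu$ is consequently supported on a single orbital up to phase. The SPDMs converge to a rank-one projector and $\lambda_1\to0$, which is a contradiction.

\subsection{Center-of-mass bound}

The right-hand side of Eq.~\eqref{com} is at most $\frac12$, so we may assume $D\le\frac12$. Let $a=z+tp-\ev{z+tp}$, with standard deviation $\sigma_t$. We first show that every observable $y$ of atoms $2,\dots,N$ with $\|y\|\le1$ satisfies, in the trapped state $\Gamma$,
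\begin{equation}\label{cov}
|\ev{a_1y}|\le2\sigma_t\sqrt{D(1-D)} .
\end{equation}
By mean-square approximation with step functions, it suffices to treat a centered $a$ with finitely many eigenvalues $\alpha_k$ and spectral projectors $P_k$.

Put $\gamma_\pm=\tr_{2\dots N}[\Gamma(1\pm y)/2]$. These operators are positive and add up to $\gamma$. Define $r_k^\pm=\tr\gamma_\pm P_k$, $r_k=r_k^++r_k^-$, $w_\pm=\sum_kr_k^\pm$ and $\Omega=\sum_k\sqrt{r_k^+r_k^-}$. Since $\sum_k\alpha_kr_k=0$, we have $\ev{a_1y}=\sum_k\alpha_k[r_k^+-r_k^--(w_+-w_-)r_k]$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
\ev{a_1y}^2\le\sigma_t^2\left[4w_+w_--4\sum_k\frac{r_k^+r_k^-}{r_k}\right]\le4\sigma_t^2\,(w_+w_--\Omega^2),
\end{equation}
where terms with $r_k=0$ are omitted.

The last bracket is the determinant of the Gram matrix of the two vectors $(\sqrt{r_k^\pm})_k$. This matrix has unit trace, so its determinant is $\kappa(1-\kappa)$, with $\kappa$ its larger eigenvalue. For the leading orbital $\varphi$, the triangle inequality gives $\|\gamma_\pm^{1/2}\varphi\|\le\sum_k\sqrt{r_k^\pm}\,\|P_k\varphi\|$. Since $(\|P_k\varphi\|)_k$ is a unit vector,
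\begin{equation}
\lambda_0=\sum_\pm\|\gamma_\pm^{1/2}\varphi\|^2\le\sum_\pm\Big(\sum_k\sqrt{r_k^\pm}\,\|P_k\varphi\|\Big)^2\le\kappa .
\end{equation}
Because $\lambda_0\ge\frac12$, it follows that $\kappa(1-\kappa)\le D(1-D)$. This proves Eq.~\eqref{cov}.

Now let $V=N^{-1}\sum_la_l=\hat Z(t)-\ev{\hat Z(t)}$. For $v>0$, define $f(x)=x/v$ for $|x|\le v$ and $f(x)=\operatorname{sgn}x$ otherwise. Then $|x|\le xf(x)+v/4$, and $f$ has Lipschitz constant $1/v$. The $a_l$ commute, and $y=f(V-a_1/N)$ acts only on atoms $2,\dots,N$. Using permutation symmetry and Eq.~\eqref{cov},
\begin{equation}
\ev{|V|}\le\ev{a_1f(V)}+\frac v4\le2\sigma_t\sqrt{D(1-D)}+\frac{\sigma_t^2}{Nv}+\frac v4 .
\end{equation}
The choice $v=2\sigma_t/\sqrt N$ gives $R\le2\sqrt{D(1-D)}$, which is Eq.~\eqref{com}.

For sharpness, take two orthogonal packets $f_\pm$, narrowly concentrated at $a=\pm1$, and $0<x<1$. Form the equal mixture of the condensates in $\sqrt{(1\pm x)/2}\,f_++\sqrt{(1\mp x)/2}\,f_-$. Their overlap is $\sqrt{1-x^2}$, so $D=(1-\sqrt{1-x^2})/2$. As $N\to\infty$ and the packets shrink, $R\to x$, and Eq.~\eqref{com} becomes an equality.
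\end{widetext}

\begin{thebibliography}{99}
\bibitem{lens} A pulse $p\to p-\eta z$ followed by flight for a time $\tau$ images $(1-\eta\tau)(z+tp)$, with $t=\tau/(1-\eta\tau)$. Every $t<0$ is obtained for suitable $\eta,\tau>0$.
\end{thebibliography}

\end{document}
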